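# A Short Proof for the Even-Path Problem in Directed Single-Crossing-Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EvenPath problem asks whether a directed graph has a simple path of even length from one given vertex to another. It is NP-complete in general [8], and Nedev [11] solved it in polynomial time for planar graphs. Chauhan, Datta, Gupta and Sharma [2] extended this to $H$-minor-free graphs, for every fixed graph $H$ that can be drawn with at most one crossing. Their proof rests on a long enumeration of planar networks that mimic path parities, and on a topological extension of Nedev's method to three disjoint paths.

We prove their theorem using neither. The enumeration is replaced by one construction on at most six vertices, together with an exchange argument. The disjoint paths problem is replaced by a constant number of ordinary EvenPath queries. The algorithm makes one pass over a decomposition tree and uses the planar algorithm only as a black box.

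## 1 Introduction

Whether a directed graph $G$ has a path from $s$ to $t$ can be decided by a graph search. The EvenPath problem asks in addition that the path be simple and of even length. LaPaugh and Papadimitriou [8] showed that this problem is NP-complete, although its undirected version is easy. The related problem of finding an even directed cycle has a polynomial-time algorithm, due to McCuaig and to Robertson, Seymour and Thomas [10].

The hardness of EvenPath leads one to restrict the underlying undirected graph. Nedev [11] settled the planar case, and Courcelle's theorem [3] covers graphs of bounded treewidth. These two classes are the building blocks of a larger family. A graph $H$ is *single-crossing* if it has a drawing in the plane with at most one crossing; examples are $K_5$ and $K_{3,3}$. Robertson and Seymour [12] proved that a graph excluding such an $H$ as a minor is assembled from planar and bounded-treewidth pieces, glued along sets of at most three vertices.

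This structure has been used to lift planar algorithms for maximum flow [1], for counting perfect matchings [4] and for finding perfect matchings in parallel [6]. In each case, the part of the graph behind a small separator is replaced by a small equivalent network. Chauhan, Datta, Gupta and Sharma [2] carried out this plan for EvenPath.

### 1.1 Our Contributions

We give a shorter proof of their main theorem.

**Theorem 1** (Chauhan, Datta, Gupta and Sharma [2]). *Fix a single-crossing graph $H$. There is a polynomial-time algorithm that takes a directed graph $G$ whose underlying graph has no $H$-minor, and vertices $s,t$, and finds a simple $s$–$t$ path of even length or reports that none exists.*

The proof in [2] has two phases, each with a substantial lemma of its own. We avoid both lemmas.

The first phase of [2] replaces a subgraph with three terminals by a planar *parity-mimicking network*, which reproduces all path parities between the terminals. These networks are built by a case analysis that fills some thirty figures. We instead keep just one parity for each ordered pair of terminals, in a network that we call a *skeleton*. Skeletons have a uniform construction (Lemma 8). They lose information, but if $s$–$t$ paths of some parity exist, one survives when all but one of the subgraphs attached to a piece are replaced (Lemma 7). We can try every choice of the exception.

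The second phase of [2] determines the ways in which a path can cross a separator between $s$ and $t$. For this it solves a planar problem on three disjoint paths with prescribed total parity, by extending the topological argument inside Nedev's algorithm. We never decide whether a crossing pattern is realised. We only check that it would create no new parity in any of a constant number of test graphs (Lemma 10). Each check is an EvenPath query.

Several ideas come from earlier work. Replacing subgraphs along the decomposition follows [1, 2], and our single bottom-up pass resembles [4]. The distinction between paths that avoid the third terminal and paths that visit it is from [2], and our *sketches* are a variant of the projection networks of that paper. Lemma 7 is the simplest case of the zero-sum exchange argument used in optimisation under congruency constraints; see for example [9]. Comparing graphs by gluing them to test graphs is in the spirit of the Myhill–Nerode method of Fellows and Langston [7].

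The only results we assume are Theorems 3 and 5 below, which [2] also uses. Three routine steps are written out in Appendix A.

## 2 Preliminaries

Graphs are directed and loopless, and may have parallel arcs. Paths are directed and simple. Planarity, treewidth and tree decompositions refer to the underlying simple undirected graph. We write $P[u,v]$ for the part of a path $P$ from $u$ to $v$.

Every arc carries a label in $\mathbb Z_2$, and the *parity* of a path is the sum of its labels. In the input graph all labels are $1$. Put
$$\Pi_D(a,b)=\{\,p\in\mathbb Z_2 : D\text{ has an }a\text{–}b\text{ path of parity }p\,\}.$$
The graph $A\oplus L$ is the union of $A$ and $L$, in which common vertices are identified and the arcs of both graphs are kept.

**Definition 2.** Let $T$ be a tree decomposition of $G$ with bags $B_z$. The *adhesion set* of an edge $yz$ of $T$ is $B_y\cap B_z$. The *torso* of a node $z$ is the undirected graph induced on $B_z$, with edges added to make every adhesion set at $z$ a clique.

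The structure theorem is due to Robertson and Seymour [12], and its algorithmic form to Demaine et al. [5].

**Theorem 3** ([12, 5]). *For every single-crossing graph $H$ there is a constant $\tau$ with the following property. Given an $H$-minor-free graph, one can compute in polynomial time a tree decomposition whose adhesion sets have at most three vertices, and each of whose torsos is planar or has treewidth at most $\tau$.*

We take $\tau\ge5$. We use the following standard refinement [1, 4], proved in Appendix A.1.

**Lemma 4.** *In Theorem 3 we may assume that the tree is rooted at a node whose bag contains a given vertex $s$, and that the torso of every node $z$ either*

1. *has treewidth at most $\tau$, or*
2. *is embedded in the plane so that the three-element adhesion sets between $z$ and its children bound faces, a different face for each child.*

**Theorem 5** (Nedev [11]; Courcelle [3]). *EvenPath can be decided in polynomial time in planar graphs, and in graphs of treewidth at most any fixed constant.*

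Subdividing arcs shows that the set $\Pi_D(a,b)$ can be computed in polynomial time for labelled graphs $D$ in either class (Appendix A.2).

## 3 Overview and Technical Ingredients

We process the decomposition tree from the leaves to the root. For each subtree we compute a *table* of constant size. It records the parities of paths between boundary vertices when a few extra arcs are added to the boundary.

To compute a table entry at a node, we must replace the subgraphs of its children by small graphs, so that Theorem 5 applies. We have two kinds of replacement.

- A **skeleton** is a single graph, so any number of children can be replaced by skeletons at once. However, some parities may be lost.
- The **safe sketches** of a child form a family of constant size that together lose nothing. However, using them for many children would give exponentially many combinations.

**Why one pass suffices.** Sketches are needed for at most two children at a time: the one that contains $t$, and one exceptional child that we guess. All others are replaced by skeletons. The resulting table is exact, so the exceptions do not accumulate as we move up the tree.

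### 3.1 Skeletons

Let $L$ be a graph with a set $X$ of at most three *terminals*. A *terminal path* joins two distinct terminals. It is *direct* if none of its inner vertices is a terminal. A *substitute* for a terminal path $Q$ is a path with the same first and last vertices that visits no terminal avoided by $Q$.

**Definition 6.** A graph $K$ with the same terminals is a *skeleton* of $L$ if:

- **(S1)** every terminal path of $K$ has a substitute in $L$ of the same parity;
- **(S2)** every terminal path of $L$ has a substitute in $K$, of either parity.

The non-terminal vertices of a skeleton are always taken to be new vertices.

**Lemma 7** (One exception). *Let $D=A\oplus L_1\oplus\dots\oplus L_d$. Suppose each $L_i$ has a set $X_i\subseteq V(A)$ of at most three terminals, and its other vertices lie in no other summand. Let $K_i$ be a skeleton of $L_i$. Put $D_0=A\oplus K_1\oplus\dots\oplus K_d$, and for $i\ge 1$ let $D_i$ be $D_0$ with $L_i$ in place of $K_i$. Then for all $a,b\in V(A)$,*
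$$\Pi_D(a,b)=\bigcup_{i=0}^d\Pi_{D_i}(a,b).$$

*Proof.* Consider an $a$–$b$ path in any of these graphs. A maximal run of consecutive arcs from $L_i$ (or $K_i$) begins and ends in $X_i$. Two such runs would be vertex-disjoint and would need four terminals, so there is at most one run for each $i$.

Exchanging this run for a substitute in $K_i$ (or $L_i$) gives a path again. Indeed, the terminals of the substitute were on the run, and its other vertices are used nowhere else. We may therefore make such exchanges for any set of indices, one after another.

By (S1), every $a$–$b$ path in $D_i$ gives one of the same parity in $D$.

Conversely, let $P$ be an $a$–$b$ path in $D$, and use (S2) to exchange all its runs. If the parity is unchanged, the resulting path in $D_0$ is as required. Otherwise some run, say the one in $L_i$, differs in parity from its substitute. Exchanging all runs except this one gives a path in $D_i$ with the parity of $P$. ∎

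The obvious candidate for a skeleton has one arc for each ordered pair of terminals joined by a direct path. This can violate (S1). Direct paths from $u$ to $v$ and from $v$ to $w$ may intersect in $L$, while the corresponding arcs can always be concatenated. This is the obstacle behind the *bad pairs* of [2]. We remove it by moving $v$ off the route from $u$ to $w$.

**Lemma 8.** *A skeleton $K$ of $L$ can be computed in polynomial time. If $|X|\le2$, its vertex set is $X$. If $|X|=3$, it has at most six vertices and can be drawn without crossings in a disc, with the terminals on the boundary.*

*Proof.* Let $R$ be the graph on $X$ that has an arc $uv$ whenever $L$ has a direct $u$–$v$ path. For each such arc, find one direct path $P_{uv}$ by graph search, and label the arc with the parity $f(uv)$ of that path. If $|X|\le2$, take $K=R$. From now on $|X|=3$, and $u,v,w$ denote the terminals in some order.

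Among the spanning subgraphs of $R$ with the same reachability relation as $R$, let $S$ have the fewest arcs. Call an arc of $R$ *missing* if it is not in $S$. Minimality gives two facts.

- **(a)** *If $S$ contains the path $uvw$, it does not contain the arc $uw$.* Otherwise that arc could be dropped.
- **(b)** *If $uw$ is missing, then $S$ contains the path $uvw$ but not the path $wvu$.* The first path is needed for reachability. If both were present, their four arcs could be replaced by the three arcs $uw,wv,vu$.

*Construction.* Start with $S$. For each missing arc $uw$, put $\delta=f(uv)+f(vw)+f(uw)$ and *detach* the third terminal $v$ as follows.

1. Create a vertex $v'$, and move to $v'$ all ends of arcs of $S$ that were at $v$.
2. Add $\delta$ to the label of each arc of $S$ that now enters $v'$.
3. Add an arc $vv'$ with label $0$ and an arc $v'v$ with label $\delta$.

By (b), the arcs $uw$ and $wu$ are not both missing, so no terminal is detached twice. Let $K$ be the result. Its underlying graph is contained in a triangle with a pendant edge $v'v$ for each detached terminal $v$. This gives the size bound and the drawing.

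*The paths of $K$.* Contracting the pendant edges is a bijection from the terminal paths of $K$ to those of $S$. Detaching $v$ leaves the parity of a path unchanged if the path avoids $v$, starts at $v$, or ends at $v$; in the last case $\delta$ is added twice. A path with $v$ as an inner vertex gains $\delta$, and now passes through $v'$ instead of $v$. So a $u$–$w$ path of $K$ is of one of three kinds.

1. It comes from the arc $uw$ of $S$. Then it is direct and has parity $f(uw)$.
2. It comes from the path $uvw$, and $v$ is detached. By (b), the arc that caused this is $uw$. The path is direct and has parity $f(uv)+f(vw)+\delta=f(uw)$.
3. It comes from the path $uvw$, and $v$ is not detached. Then it visits $v$ and has parity $f(uv)+f(vw)$. The arc $uw$ is not missing, and by (a) it is not in $S$, so it is not in $R$.

*Property (S1).* For the first two kinds, $P_{uw}$ is a substitute of the same parity. For the third kind, $P_{uv}$ and $P_{vw}$ share only $v$, since otherwise their union would contain a direct $u$–$w$ path. Their concatenation is then the required substitute.

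*Property (S2).* Let $Q$ be a $u$–$w$ path of $L$. If $uw$ is an arc of $R$, then $K$ has a direct $u$–$w$ path, of the first or second kind, and this is a substitute. Otherwise $Q$ visits $v$, so $uv$ and $vw$ are arcs of $R$. Then $S$, and hence $K$, has a $u$–$w$ path. It is a substitute because $Q$ visits every terminal. ∎

### 3.2 Safe Sketches

Again let $L$ have a set $X$ of at most three terminals. Let $W$ be either $X$ or $X\cup\{t\}$, where $t\in V(L)\setminus X$ has no outgoing arc.

**Definition 9.**

- A *test* is a triple $(M,u,v)$, where $M$ is a graph on $X$ with at most three arcs and $u,v\in W$.
- The *table* of $(L,X,W)$ lists the set $\Pi_{M\oplus L}(u,v)$ for every test.
- A *sketch* is a graph $N$ on $W$ with at most three arcs, at most one of which has an end outside $X$.
- A sketch $N$ is *safe* if $\Pi_{M\oplus N}(u,v)\subseteq\Pi_{M\oplus L}(u,v)$ for every test.

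The numbers of tests and sketches are bounded by absolute constants. The safe sketches can therefore be listed from the table in constant time.

**Lemma 10.** *Let $A$ be any graph with $V(A)\cap V(L)=X$, and let $a,b\in V(A)\cup W$. Then*
$$\Pi_{A\oplus L}(a,b)=\bigcup_{N\text{ safe}}\Pi_{A\oplus N}(a,b).$$

*Proof.* Cut an $a$–$b$ path of $A\oplus L$ or $A\oplus N$ into *segments* at the vertices of $W$ that it visits. Each segment lies in one summand, and a segment not in $A$ has both ends in $W$. Since $|W|\le4$, at most three segments have both ends in $W$. To *compress* a segment is to replace it by one arc with the same ends and parity. To *expand* that arc is to undo this.

Let $P$ be an $a$–$b$ path in $A\oplus L$. Compress its segments in $L$, and let $N$ be the graph on $W$ formed by the new arcs. If $t\in W\setminus X$, then $t$ has no outgoing arc and so lies on at most one segment. Thus $N$ is a sketch, and the parity of $P$ belongs to $\Pi_{A\oplus N}(a,b)$.

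The compressed segments have disjoint interiors that avoid $W$. Expanding them therefore turns any path of $M\oplus N$ into a path of $M\oplus L$ with the same ends and parity. Hence $N$ is safe.

Conversely, let $N$ be safe and let $P$ be an $a$–$b$ path in $A\oplus N$. If $P$ uses no arc of $N$, it is already a path in $A\oplus L$. Otherwise let $u$ and $v$ be the first and last vertices of $P$ in $W$. Compress the segments of $P[u,v]$ that lie in $A$. Their ends are in $W\cap V(A)=X$, so the new arcs form a graph $M$ on $X$, and $(M,u,v)$ is a test.

The parity of $P[u,v]$ belongs to $\Pi_{M\oplus N}(u,v)$. By safety, $M\oplus L$ has a $u$–$v$ path of that parity. Expand the arcs of $M$ on this path, and attach $P[a,u]$ and $P[v,b]$ at its ends. The vertices added are distinct vertices of $P$ outside $W$. They lie in $V(A)\setminus X$, and hence outside $L$. So we obtain an $a$–$b$ path in $A\oplus L$ with the parity of $P$. ∎

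## 4 Main Algorithm

Delete the arcs leaving $t$, which no $s$–$t$ path uses, and compute the rooted decomposition $T$ of Lemma 4. Assign each arc of $G$ to one node whose bag contains both its ends. For a node $z$, define:

- $F_z$, the graph on $B_z$ formed by the arcs assigned to $z$;
- $G_z$, the union of the graphs $F_y$ over the subtree rooted at $z$;
- $X_z$, the adhesion set between $z$ and its parent, or $\{s\}$ if $z$ is the root;
- $W_z$, which is $X_z\cup\{t\}$ if $t\in V(G_z)$, and $X_z$ otherwise.

Then $G_z$ is the sum of $F_z$ and the graphs $G_y$ of the children $y$ of $z$. Each $G_y$ meets the rest of this sum exactly in $X_y\subseteq B_z$.

Call a child $y$ *special* if $W_y\ne X_y$, and *ordinary* otherwise. A node has at most one special child, since $t$ then lies in no other summand.

### 4.1 Processing a Node

We compute the table of $(G_z,X_z,W_z)$ for every node $z$, from the leaves upwards. Suppose the tables of the children of $z$ are known. List their safe sketches, and use Lemma 8 to compute a skeleton of $G_y$, with terminals $X_y$, for each ordinary child $y$. Then do the following for each test $(M,u,v)$ at $z$.

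1. Write $M\oplus G_z=A\oplus L_1\oplus\dots\oplus L_d$. Here $L_1,\dots,L_d$ are the graphs of the ordinary children, and $A$ is the sum of $M$, $F_z$ and the graph of the special child, if there is one. Form the graphs $D_0,\dots,D_d$ of Lemma 7.
2. In each $D_i$, at most two graphs of children remain: that of the special child and, if $i\ge1$, the graph $L_i$. Replace each by one of its safe sketches, in all possible combinations.
3. For every graph $D'$ so obtained, compute $\Pi_{D'}(u,v)$ using Theorem 5. Store the union of these sets as the table entry.

The next lemma justifies the last step.

**Lemma 11.** *Every graph $D'$ in Step 3 is planar or has treewidth at most $\tau$.*

*Proof.* The set $X_z$, and the set $X_y$ of each child, are cliques in the torso of $z$. So the following all run along edges of the torso: the arcs of $F_z$, the arcs of $M$, the arcs of skeletons with at most two terminals, and the arcs of sketches with both ends in $B_z$. What remains of $D'$ is the skeletons with three terminals, and possibly the vertex $t$ with at most one arc.

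In case 2 of Lemma 4, draw each of these skeletons in the face bounded by its terminals. This is possible by Lemma 8, and no face is used twice.

In case 1, take a tree decomposition of the torso of width at most $\tau$. The terminals of a skeleton form a clique, so some bag contains them. Attach to that bag a new one consisting of the at most six vertices of the skeleton. The width remains at most $\tau$, since $\tau\ge5$.

Adding a vertex of degree at most one preserves both planarity and the treewidth bound. ∎

### 4.2 Correctness and Running Time

*Proof of Theorem 1.* Consider a test $(M,u,v)$ at $z$. Each of $u,v$ lies in $B_z$, or else equals $t$ and lies in the set $W_y$ of the special child. In particular $u,v\in V(A)$, so Lemma 7 gives
$$\Pi_{M\oplus G_z}(u,v)=\bigcup_{i=0}^d\Pi_{D_i}(u,v).$$

For the same reason, Lemma 10 applies to each replacement in Step 2, with $L=G_y$ and with the rest of the current graph in the role of $A$. Applying it at most twice shows that $\Pi_{D_i}(u,v)$ is the union of the sets $\Pi_{D'}(u,v)$ over the graphs $D'$ obtained from $D_i$. By induction, every table is computed correctly.

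At the root we have $G_z=G$ and $W_z=\{s,t\}$. The entry for the test $(M,s,t)$ in which $M$ has no arcs is $\Pi_G(s,t)$. An even path exists exactly when this set contains $0$.

A node with $d$ ordinary children makes $O(d+1)$ calls to the algorithms of Theorem 5. In total there are $O(|V(T)|)$ calls, each on a graph of polynomial size, and all other steps take polynomial time. The path itself is recovered by self-reduction (Appendix A.3). ∎

## A Appendix

### A.1 Proof of Lemma 4

Embed each planar torso. Suppose a triangle $C$ in one of them bounds no face. As the torso is simple, it has vertices both inside and outside $C$. Split the node into two adjacent nodes. One bag consists of $C$ and the vertices inside it, and the other of $C$ and the vertices outside it.

Every clique of the old torso lies in one of the new bags. Hence all edges remain covered, and each old neighbour can be attached to a new node that contains its adhesion set. The two new torsos are subgraphs of the old one and inherit its embedding. No other torso changes.

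A split divides the quantity $|B_z|-3$ into two positive summands, so an original bag $B$ gives rise to fewer than $|B|$ splits. At the end, every triangle of every embedded torso bounds a face.

Now root the tree at a bag containing $s$. Whenever several children of a node with an embedded torso have the same three-element adhesion set $X$, insert one new node with bag $X$ between that node and these children. The new torso is a triangle, which falls under case 1, and the other torsos are unchanged. In an embedded torso, different children with three-element adhesion sets now have different triangles, and hence different faces. ∎

### A.2 Labelled Planar and Bounded-Treewidth Graphs

If $a=b$, then $\Pi_D(a,b)=\{0\}$. Otherwise, replace each arc of label $0$ by a path of length two, and each arc of label $1$ by a path of length three. Parity now means length modulo two. To ask for an odd path, add a new source with a single arc to $a$ and ask for an even path from it. These operations preserve planarity, and they preserve treewidth at most $\tau$.

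For bounded treewidth, Courcelle's theorem decides in polynomial time any fixed property expressible in monadic second-order logic with vertex and arc sets. EvenPath is such a property. It says that some arc set forms an $a$–$b$ path, and some vertex set contains $a$, $b$ and exactly one end of each arc of that path.

### A.3 Reducing Search to Decision

We use the same self-reduction as [2]. Suppose $p\in\Pi_G(s,t)$. If $s=t$, return the trivial path. Otherwise some arc $ss'$ satisfies $p+1\in\Pi_{G-s}(s',t)$. Since $G-s$ is $H$-minor-free, the algorithm of Section 4 can test each candidate $s'$. Output a successful arc and continue in $G-s$ from $s'$ with parity $p+1$. Each arc is tested at most once, so the total time is polynomial.
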